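\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\cx}{\mathscr X}
\newcommand{\cy}{\mathscr Y}
\newcommand{\cs}{\mathscr S}
\newcommand{\cc}{\mathscr C}
\newcommand{\co}{\mathscr O}
\newcommand{\nc}{\mathbb C}
\newcommand{\nq}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\sK}{\mathsf K}
\newcommand{\sH}{\mathsf H}
\newcommand{\bt}{\mathbf t}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tch}{\widetilde{\ch}}
\newcommand{\ttd}{\widetilde{\td}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\evo}{\check{\mathrm{ev}}_0}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{result}{Main Result}
\newtheorem{thm}{Theorem}[section]
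\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Quantum stringy K-theory and the Chern character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jarvis, Kaufmann, and Kimura corrected the Chern character so that it respects the stringy and orbifold products, which involve only constant maps. We extend their ring isomorphism to genus-zero stable maps of all degrees.

For every smooth projective Deligne--Mumford stack $\cx$ we construct a formal change of coordinates whose differential is, at every point, a ring isomorphism from the big quantum deformation of the full orbifold K-theory of $\cx$ onto the big quantum orbifold Chow ring of the inertia stack of $\cx$, with explicitly rescaled Novikov variables. For a smooth projective variety with an action of a finite group $G$ we obtain a $G$-equivariant isomorphism, defined over $\nq$, between quantum stringy K-theory and the quantum stringy Chow algebra. The stringy and orbifold Chern characters are recovered in the classical limit. Both results also hold for topological K-theory and cohomology.
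\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper carries the stringy Chern character of Jarvis, Kaufmann, and Kimura \cite{JKK} from degree zero to all degrees. They proved that $a\mapsto\ch(a)\td(\cs)^{-1}$, where $\cs$ is a K-theoretic form of the age, takes the stringy product in K-theory to the stringy product in the Chow ring. For a variety with a finite group action this map is an isomorphism. For a stack it is a homomorphism on the full orbifold K-theory, usually with a kernel. The passage to higher degree is one of the problems proposed in \cite[\S1.4]{JKK}.

Our first result identifies the whole family of quantum K-rings of a stack $\cx$ with a family of quantum Chow rings. Those rings belong to the inertia stack of $\cx$, regarded as a target in its own right. Our second result is the corresponding statement for the $G$-graded, noncommutative stringy products. Neither result needs positivity, a torus action, or semisimplicity.

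\subsection{Notation and conventions}

Stacks are over $\nc$. A \emph{projective stack} is a proper Deligne--Mumford quotient stack with projective coarse space. The inertia stack of $W$ is $IW$, and $\sigma$ is its involution $(x,m)\mapsto(x,m^{-1})$. The groups $K(W)$ and $A^\bullet(W)$ have complex coefficients.

We work over a local Artinian $\nc$-algebra $(R,\fm)$ with residue field $\nc$. It is equipped with elements $Q^\beta$, one for each effective numerical curve class $\beta$ on the coarse space of $\cx$. We require that $Q^0=1$, that $Q^{\beta+\beta'}=Q^\beta Q^{\beta'}$, that $Q^\beta\in\fm$ for $\beta\ne0$, and that almost all $Q^\beta$ vanish. Every construction commutes with change of $R$, so an inverse limit gives the same statements for formal power series over the Novikov ring. Differentials are defined by passing to $R[\varepsilon]/(\varepsilon^2)$. For a power series $x$ in $z$ we write $x=x(0)+zx_+$.

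\subsection{Background and motivation}

The theorem of \cite{JKK} was extended to quotients by linear algebraic groups by Edidin, Jarvis, and Kimura \cite{EJK}, and to higher K-theory by Fu and Nguyen \cite{FN}. Both extensions stay in degree zero.

In positive degree, quantum K-theory is due to Givental and Lee \cite{Gi,Lee}. Givental and Tonita \cite{GT} expressed its Lagrangian cone through the cohomological one, using work of Coates and Givental \cite{CG}. When $\cx$ is a manifold, the cohomological form of Main Result~1 is essentially implicit in those two papers, and we claim no novelty for it. Tonita and Tseng \cite{TT} extended the description of the cone to orbifolds. Their state space is the K-theory of the rigidified inertia stack, so their theory does not deform the full orbifold K-theory. Explicit ring isomorphisms were found by Gonz\'alez and Woodward for toric stacks at particular parameters \cite{GW}, and by Ke, Li, and Song for the small rings of projective spaces and incidence varieties \cite{KLS}. We also recall that M.~Zhang and Y.~Zhou have announced in lectures a quantum deformation of full orbifold K-theory. We have not compared their definition with ours, and we claim no priority for the definition.

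\subsection{Summary and discussion of main results}

Let $\cx$ be a smooth projective stack. Its full orbifold K-theory is $K(I\cx)$. For $t\in K(I\cx)\otimes\fm$, Section~\ref{sec:products} defines a quantum product $\bullet_t$ on $K(I\cx)\otimes R$. It is the product of \cite{JKK} modulo $\fm$, and it is the Givental--Lee product when $\cx$ is a variety.

Put $\cy=I\cx$. The tautological automorphism splits the pullback of $T\cx$ to $\cy$ into eigenbundles $F_\zeta$. Let $*_\tau$ be the big quantum product \cite{AGV} on $A^\bullet_\orb(\cy)=A^\bullet(I\cy)$, formed with the Novikov variables
\begin{equation}\label{eq:Q}
\widetilde Q^\beta=Q^{\beta}\prod_{\zeta\ne1}(1-\zeta^{-1})^{-\int_\beta c_1(F_\zeta)}.
\end{equation}
Here $Q^\beta$ refers to the image of $\beta$ in $\cx$, and powers are principal values. The classes $\tch$ and $\ttd$ below are the Chern character and Todd class with values on the inertia stack (Section~\ref{sec:RR}), and $\tau_0$ is the characteristic class \eqref{eq:tau0}.

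\begin{result}[Theorem~\ref{thm:main}]
There is a natural bijection
\[
\tau:K(I\cx)\otimes\fm\longrightarrow\tau_0+A^\bullet_\orb(I\cx)\otimes\fm
\]
whose differential at every $t$ is an isomorphism of unital algebras
\[
\Phi_t:\bigl(K(I\cx)\otimes R,\bullet_t\bigr)\longrightarrow\bigl(A^\bullet_\orb(I\cx)\otimes R,*_{\tau(t)}\bigr).
\]
Modulo $\fm$ it is $a\mapsto\tch(a)\ttd(\cs)^{-1}$. Its component on $\cx\subset I\cx$ is defined over $\nq$ and deforms the full orbifold Chern character of \cite{JKK}.
\end{result}

In other words, $\tau$ is an isomorphism of formal F-manifolds. We call $\Phi_t$ the \emph{quantum Chern character}.

Next let a finite group $G$ act on a smooth projective variety $X$. Equivariant stable maps deform the stringy products on $\mathscr K(X,G)=\bigoplus_mK(X^m)$ and $\mathscr A(X,G)=\bigoplus_mA^\bullet(X^m)$.

\begin{result}[Theorems~\ref{thm:main} and~\ref{thm:top}]
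For each $t\in K_G(X)\otimes\fm$ there are a class $\tau(t)\in A^\bullet(X)^G\otimes R$ and a $G$-graded, $G$-equivariant isomorphism of unital algebras
\[
\Phi_t:\bigl(\mathscr K(X,G)\otimes R,\bullet_t\bigr)\longrightarrow\bigl(\mathscr A(X,G)\otimes R,*_{\tau(t)}\bigr).
\]
Both are defined over $\nq$, and $\Phi_t$ is the stringy Chern character modulo $\fm$. This result and the previous one also hold for topological K-theory and cohomology.
\end{result}

The orbifold products are associative. For the quantum \emph{stringy} products we prove associativity only in the topological setting, because the usual argument takes place on a Hurwitz curve that need not be rational. The isomorphism itself does not depend on this.

The proof starts from Riemann--Roch on the moduli stacks and the division of a symmetric curve into a head and arms, an idea of \cite{GT,TT}. We then remove the Todd class by differential equations, in the spirit of \cite{CG,Ts}. The removal of $\kappa$-classes and of descendants goes back to \cite{KK} and \cite{DW}. We never evaluate the contributions of the arms or the nodes. It is enough that they enter in the same way for two inputs and for three inputs with fixed cross-ratio. Comparing these two operations gives multiplicativity.

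\subsection{Directions for further research}

We extend the ring isomorphism of \cite{JKK}. We do not treat quantum versions of their trace elements on Chow groups or of their \'etale functoriality, and we leave open when the quantum stringy product is associative on Chow groups. Note also that $\tau(0)$ is in general not zero, so small quantum K-theory is matched with a \emph{big} quantum product.

\section{The ordinary Chow ring and K-theory of a stack}\label{sec:RR}

For each root of unity $\zeta$ define constants $\ell_{\zeta,k}$ by
\[
\sum_{k\ge0}\ell_{\zeta,k}\frac{x^k}{k!}=
\begin{cases}
\log\bigl(x/(1-e^{-x})\bigr)&\zeta=1,\\
-\log(1-\zeta^{-1}e^{-x})&\zeta\ne1,
\end{cases}
\]
with the principal value at $x=0$. The pullback to $IW$ of $V\in K(W)$ is a sum of eigenclasses $V_\zeta$ for the tautological automorphism. Put
\[
\tch(V)=\sum_\zeta\zeta\ch(V_\zeta),\qquad
\ttd(V)=\exp\Bigl(\sum_{\zeta,k}\ell_{\zeta,k}\ch_k(V_\zeta)\Bigr).
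\]
On $W\subset IW$ these are the usual Chern character and Todd class.

\begin{thm}[Riemann--Roch]\label{thm:RR}
Let $Z$ be a smooth projective stack. Then $\tch:K(Z)\to A^\bullet(IZ)$ is a ring isomorphism. Let $W$ be a projective stack with a perfect obstruction theory, and give $IW$ the fixed part of that theory. For $f:W\to Z$ and $V\in K(W)$,
\[
\tch\bigl(f_*(V\otimes\co^\vir)\bigr)\,\ttd(TZ)=(If)_*\bigl(\tch(V)\,\ttd(T^\vir)\cap[IW]^\vir\bigr).
\]
\end{thm}

This is the Riemann--Roch theorem for stacks \cite{Toen,EG,KS}, combined with the formula for the image of $\co^\vir$ in \cite[Corollary~1.4]{RS}; see also \cite{Ton}.

For a bundle $F$ on a stack and an automorphism $m$ of order $r$, let $F^{(l)}$ be the eigenbundle with eigenvalue $e^{2\pi il/r}$, where $0\le l<r$. Put $\cs(F)=\sum_l\frac lrF^{(l)}$. The class $\cs$ of \cite{JKK} is $\cs(T\cx)$.

\section{Quantum K-theory and the quantum Chow ring}\label{sec:products}

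We treat the two settings together. In each there are smooth projective stacks $Z,Z'$ and moduli stacks $M_{p,n,\beta}$ for $0\le p\le3$. These parametrize genus-zero maps of degree $\beta$ with one \emph{output} marking, numbered $0$, with $p$ \emph{inputs}, and with $n$ \emph{auxiliary} markings. Inputs are evaluated in $Z$ and auxiliary markings in $Z'$. The output map $\evo$ goes to $Z$ if $p\ge1$ and to $Z'$ if $p=0$. Unstable moduli stacks are empty.

At the $i$th marking, $r_i$ is the order of the stabilizer, $L_i$ is the cotangent line of the twisted curve, and $\psi_i=r_ic_1(L_i)$. We write $\pi$ for the universal curve, $f$ for the universal map, and $\fM$ for the smooth Artin stack of twisted curves. Thus $T^\vir=T_\fM+R\pi_*f^*T\cx$. All the stacks $M_{p,n,\beta}$ are projective, by \cite{AV,AGOT}.

\subsection{The orbifold setting}

Put $Z=Z'=I\cx$. For $p\le2$ let $M_{p,n,\beta}$ be the stack of twisted stable maps to $\cx$ with $1+p+n$ markings and with a section of each marking gerbe. Put $\evo=\sigma\circ\ev_0$, and
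\[
[M]^w=\Bigl(\prod_ir_i\Bigr)[M]^\vir,\qquad
\co^w=\co^\vir\otimes\bigotimes_i\rho_i,\qquad
\rho_i=1+L_i+\dots+L_i^{r_i-1}.
\]
The first class is the usual weighted virtual class \cite{Ts}. The factor $\rho_i$ is the K-theoretic counterpart of $r_i$.

\subsection{The stringy setting}

Put $Z'=\cx=[X/G]$ and $Z=\coprod_{m\in G}X^m$. A twisted stable map $\cc\to\cx$ is the same as an equivariant map to $X$ from the $G$-curve $P=\cc\times_\cx X$. Auxiliary markings are always untwisted in this setting. A \emph{framing} of a marking is a point of $P$ above it. A framing with monodromy $m$ is evaluated in $X^m\subset Z$. At the output we use $\evo=\sigma\circ\ev_0$.

A rational component with at most one orbifold point is simply connected, so representability makes it untwisted. By induction from the ends of the tree, a branch without twisted markings is untwisted, and so is the node attaching it. Over a component with two orbifold points, each connected piece of $P$ has the form $y\mapsto y^r$. Hence \emph{along a chain of components whose side branches are untwisted, a framing at one end determines a unique framing at every node of the chain and at its other end.}

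Let $M_{0,n,\beta}$ be the stack of maps with all markings untwisted. Let $M_{1,n,\beta}$ be the stack of maps with a framed input; the output is then framed by the rule above.

For $m_1,m_2\in G$ let $(E,e_1,e_2,e_0)$ be the standard pointed $G$-cover of $\PP^1$ with monodromies $m_1,m_2,(m_1m_2)^{-1}$; see \cite[\S9.3]{JKK}. Its branch points are real, and the $e_i$ lie on the boundary of one sheet over a half-plane. Forgetting the map to $X$ and the auxiliary markings, and then stabilizing, gives a morphism to the zero-dimensional stack of three-pointed twisted stable maps to $BG$. Let $M_{2,n,\beta}$ be the disjoint union, over $(m_1,m_2)$, of its fibres over the $\nc$-points $E$. An object thus includes a contraction $P\to E$, and the $e_i$ frame the inputs and the output.

Put $[M]^w=r_1[M]^\vir$ if $p=1$, and $[M]^w=[M]^\vir$ otherwise. Put $\rho_i=1$ and $\co^w=\co^\vir$.

\subsection{Gluing and forgetting}

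Fix a cross-ratio of four distinct points. In either setting, let $M_{3,n,\beta}\subset M_{2,n+1,\beta}$ be the locus where the markings $0,1,2,3$ have this cross-ratio. It has a perfect obstruction theory relative to the smooth stack of twisted curves with that cross-ratio. Its virtual class and virtual structure sheaf, weighted or not, are the Gysin pullbacks. We regard the marking $3$ as an input. In the stringy setting we frame it by a chosen point of $E$, so it is evaluated in $X=X^1\subset Z$.

A node cuts a curve in $M=M_{p,n,\beta}$ into a \emph{near} part, containing the output, and a \emph{far} part with $q\in\{0,1,p\}$ inputs. The far part lies in a stack $M''$ with $q$ inputs and has the node as its output. The near part lies in a stack $M'$, for which the node is an auxiliary marking if $q=0$ and an input otherwise. For each way of dividing the markings and the degree, let $D$ be the fibre product of $M'$ and $M''$ over $Z'$ or $Z$. Let $\gl:D\to M$ be the gluing map, and put $[D]^w=\Delta^!([M']^w\times[M'']^w)$. The signs $+$ and $-$ refer to the near and far branches of the node, and $r$ is its order.

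\begin{lm}\label{lm:basic}\hfill
\begin{enumerate}
\item The stack $D$ is a $\mu_r$-gerbe over the stack of maps with a chosen node of the given type in the orbifold setting, and is isomorphic to that stack in the stringy setting. The virtual normal bundle of $\gl$ is $(L_+L_-)^{-1}$. The corresponding boundary divisor of untwisted prestable curves, capped with $[M]^w$, is $\gl_*[D]^w$.
\item For $p\le2$, the universal curve over $M_{p,n,\beta}$ is the part of $M_{p,n+1,\beta}$ where the last marking is untwisted. The classes $[M]^w$ and $\co^\vir$ pull back to their counterparts. Moreover $L_i=\pi^*L_i\otimes\co(\Sigma_i)$, where $\Sigma_i$ is the $i$th marking gerbe.
\end{enumerate}
\end{lm}

\begin{proof}
In the orbifold setting these are the standard properties of twisted stable maps \cite{AGV,Ts,TT}. The untwisted boundary divisor pulls back to $r$ times the twisted one. This agrees with the weights, since $D$ has $r^2$ times the weight of $M$ and the gerbe has degree $1/r$.

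The stringy stacks with $p\le2$ are finite \'etale over open and closed substacks of the stacks of twisted stable maps, so only framings and weights need attention. A node with $q=0$ is untwisted. Any other node is framed along a chain, so cutting and gluing are mutually inverse. In every case $D$ has $r$ times the weight of $M$. The case $p=3$ follows by Gysin pullback.
\end{proof}

\subsection{The quantum product in K-theory}

Put $\sK=K(Z)\otimes R$ and $\sK'=K(Z')\otimes R$. Let $j:\sK'\to\sK$ be the identity in the orbifold setting, and pullback to $X^1$ in the stringy setting. Let $1$ be the structure sheaf of the untwisted sector. For $t\in\fm\sK'$ and $p=2,3$ set
\[
\mu_t(a_1,\dots,a_p)=\sum_{n,\beta}\frac{Q^\beta}{n!}(\evo)_*\Bigl(\co^w_{M_{p,n,\beta}}\otimes\bigotimes_{i=1}^p\ev_i^*a_i\otimes\bigotimes_{i>p}\ev_i^*t\Bigr).
\]

\begin{lm}\label{lm:unit}
Modulo $\fm$, the operation $\mu_t(a,b)$ is the product of \cite{JKK}. Furthermore,
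\[
\mu_t(a,b,1)=\mu_t(a,b).
\]
\end{lm}

\begin{proof}
Only $M_{2,0,0}$ contributes modulo $\fm$. In the stringy setting it is $\coprod X^{m_1}\cap X^{m_2}$. In the orbifold setting it is, on each component, the product of the double inertia stack with $\prod_iB\mu_{r_i}$. There $\bigotimes\rho_i$ is the regular representation of $\prod\mu_{r_i}$, that is, the pushforward of the structure sheaf of the double inertia stack. In both cases the obstruction bundle is that of \cite[\S\S8, 9.3]{JKK}. This proves the first claim.

Let $c$ be the cross-ratio map from the universal curve over $M_{2,n,\beta}$ to $\PP^1$. By Lemma~\ref{lm:basic}(2) and the projection formula, the second claim follows from
\[
R\pi_*\Bigl(\co\bigl(\textstyle\sum_ik_i\Sigma_i\bigr)\otimes\bigl(1-c^*\co(-1)\bigr)\Bigr)=1\qquad(0\le k_i<r_i).
\]
The first factor pushes forward to the structure sheaf of the coarse curve. On each coarse fibre, $c^*\co(-1)$ has degree $-1$ on one component and degree $0$ on the others, so it is acyclic. The identity follows.
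\end{proof}

In particular $a\mapsto\mu_t(a,1)$ is the identity modulo $\fm$, so it is bijective.

\begin{df}
The \emph{quantum product} on $\sK$ is determined by
\[
\mu_t(a\bullet_tb,1)=\mu_t(a,b).
\]
\end{df}

For a variety, $\chi(\mu_t(a,1)\otimes b)$ is the quantum metric, so this is the product of \cite{Gi,Lee}.

\subsection{The quantum product in the Chow ring}

In the orbifold setting put $\cy=I\cx$, and let $N_{p,n,\beta}$ be the stacks constructed above for the target $\cy$. Put $\sH=\sH'=A^\bullet(I\cy)\otimes R$. We identify $I\cy$ with $IZ$ by $((x,h),m)\mapsto((x,m),h)$.

In the stringy setting put $\cy=\cx$ and $N_{p,n,\beta}=M_{p,n,\beta}$. Put $\sH=A^\bullet(Z)\otimes R$, and let $\sH'\subset\sH$ be $A^\bullet(\cx)\otimes R=A^\bullet(X)^G\otimes R$. Here the only $F_\zeta$ is $F_1=T\cx$, so $\widetilde Q=Q$. Classes on $I\cy$ act on $\sH$ by pullback.

Let $\Omega$ be a system of classes obtained by capping the $[N_{p,n,\beta}]^w$ with operational classes that come from the stacks of twisted stable maps and are symmetric in the markings. For $x=\sum x_kz^k$ write $x(\psi_i)=\sum\ev_i^*(x_k)\psi_i^k$. Given $x_1,\dots,x_p\in\sH[[z]]$ and $y_1,\dots,y_l,\bt\in\sH'[[z]]$, define
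\begin{multline*}
\br{x_1,\dots,x_p;y_1,\dots,y_l}^{\Omega,\bt}_k\\
=\sum_{n,\beta}\frac{\widetilde Q^\beta}{n!}(\evo)_*\Bigl(\psi_0^k\prod_{i=1}^px_i(\psi_i)\prod_{i=1}^ly_i(\psi_{p+i})\prod_{i>p+l}\bt(\psi_i)\cap\Omega_{p,l+n,\beta}\Bigr).
\end{multline*}
A bracket without a subscript denotes the whole sequence, indexed by $k\ge0$. Differentiating in $\bt$ inserts an entry after the semicolon.

For $\gamma\in A^d(\cy)$, give $\gamma z^k$ the \emph{weight} $d+k$. Call $\bt$ \emph{admissible} if, modulo $\fm$, it lies in the untwisted sector $A^\bullet(\cy)[[z]]$ and has only terms of weight at least two. For admissible $\bt$, only finitely many $(n,\beta,k)$ and finitely many powers of $z$ contribute. Indeed, only boundedly many insertions can come from $\fm$. Each of the others lowers the dimension by at least two, while a marking raises the virtual dimension by at most one.

For $y\in\sH'[[z]]$ we have
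\begin{equation}\label{eq:aux}
\br y=\br{\,;y},\qquad\br{x,y}=\br{y,x}=\br{x;y}.
\end{equation}
In the orbifold setting this is a tautology. In the stringy setting, the part of $M_{1,n,\beta}$ with trivial monodromy is $M_{0,n+1,\beta}\times_\cx X$, which gives the first equation. The part of $M_{2,n,\beta}$ indexed by $(m,1)$ or $(1,m)$ is a torsor for the centralizer $Z_G(m)$ over the unframed stack, while framings with monodromy $m$ form a torsor for $Z_G(m)/\langle m\rangle$. The ratio of the degrees is the weight $r_1$, which gives the second.

\begin{df}
For admissible $\tau\in\sH'$, put $a*_\tau b=\br{a,b}_0^{[N]^w,\tau}$.
\end{df}

Forgetting a marking that carries the class $1$ kills every term except the three-pointed one of degree zero. Hence
\begin{equation}\label{eq:string}
a*_\tau1=a,\qquad\br{\,;1}_0^{[N]^w,\tau}=\tau.
\end{equation}
In degree zero, an untwisted auxiliary insertion is pulled back under the map that forgets it. So $*_\tau$ is the orbifold or stringy product modulo $\fm$.

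For $\alpha\in A^\bullet(\cy)[[z]]$, let $\kappa(\alpha)$ be the operational class
\[
\xi\longmapsto\pi_*\bigl((f^*\alpha)(c_1(\omega_{\log}))\cap\pi^*\xi\bigr).
\]
It satisfies the usual rules (compare \cite{KK})
\begin{equation}\label{eq:kappa}
\gl^*\kappa(\alpha)=\kappa(\alpha)'+\kappa(\alpha)'',\qquad
\pi^*\kappa(\alpha)=\kappa(\alpha)-\alpha_+(\psi_{\mathrm{new}}).
\end{equation}
The first holds because $\omega_{\log}$ restricts to $\omega_{\log}$ on each part. The second holds because a new marking twists $\omega_{\log}$ by a section on which the result is trivial.

Suppose now that $\Omega=e^{\kappa(\alpha)}\cap[N]^w$, where all terms of $\alpha$ have weight at least two. By \eqref{eq:kappa}, this system splits as a product on every $D$. In genus zero, $\psi_i$ is the sum of the boundary divisors separating $i$ from two other chosen markings. Lemma~\ref{lm:basic}(1) therefore gives, for $p=2,3$,
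\begin{gather}
\br{zx_1,x_2,\dots,x_p}=\br{\br{x_1}_0,x_2,\dots,x_p},\label{eq:trr1}\\
\br{x_1,\dots,x_p}_{k+1}=\br{\br{x_1,\dots,x_p}_0}_k,\label{eq:trr2}\\
\br{a,b;zy}_0=\br{a,b;\br{\,;y}_0}_0+\br{\br{a,b}_0;y}_0,\qquad
\br{\,;1,zy}_0=\br{\,;1,\br{\,;y}_0}_0.\label{eq:trr3}
\end{gather}
Equation \eqref{eq:trr1} holds at the other inputs as well. Write $a\circ b=\br{a,b}_0$ for $a,b\in\sH$. Moving the fixed cross-ratio to the three boundary points of $\overline M_{0,4}$ and using \eqref{eq:aux}, we get
\begin{equation}\label{eq:wdvv}
\br{a,b,u}_0=(a\circ b)\circ u=(a\circ u)\circ b=a\circ(b\circ u)\qquad(u\in\sH').
\end{equation}

\section{The quantum Chern character}

Define
\begin{equation}\label{eq:tau0}
\tau_0=\sum_\zeta\sum_{k\ge1}\ell_{\zeta,k}\ch_{k+1}(F_\zeta)\in A^{\ge2}(\cy).
\end{equation}
On $\cx$ this is $\frac12\ch_2(T\cx)-\frac1{12}\ch_3(T\cx)+\cdots$.

\begin{thm}\label{thm:main}
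In either setting there are a map $\tau:\fm\sK'\to\tau_0+\fm\sH'$ and $R$-linear bijections $\Phi_t:\sK\to\sH$, natural in $R$, with the following properties.
\begin{enumerate}
\item $\Phi_t(a\bullet_tb)=\Phi_t(a)*_{\tau(t)}\Phi_t(b)$, and $\Phi_t(1)=1$.
\item $\Phi_t(a)\equiv\tch(a)\,\ttd(\cs)^{-1}$ modulo $\fm$.
\item The differential of $\tau$ at $t$ is $\Phi_tj$. In the orbifold setting $\tau$ is bijective.
\item In the stringy setting $\Phi_t$ is $G$-graded and $G$-equivariant.
\item If $R$, $Q$, and $t$ are defined over $\nq$, then so are the components of $\tau(t)$ and $\Phi_t$ over $\cx\subset\cy$.
\end{enumerate}
\end{thm}

\begin{crl}
The quantum product on $K(I\cx)\otimes R$ is commutative and associative. The resulting ring is the product of big quantum orbifold Chow rings of the connected components of $I\cx$.
\end{crl}

The rest of this section proves the theorem.

\subsection{Heads and arms}

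Define a system of classes on the stacks $N$ by
\[
\Theta=\exp\Bigl(-\sum_\zeta\ell_{\zeta,0}\int_\beta c_1(F_\zeta)+\sum_{\zeta,k}\ell_{\zeta,k}\ch_k(R\pi_*f^*F_\zeta)\Bigr)\td(T_\fM)\cap[N]^w.
\]
The first term in the exponent only cancels the rescaling \eqref{eq:Q}.

\begin{lm}\label{lm:head}
There are $\bt\in\fm\sH'[[z]]$ and $R$-linear maps $a\mapsto x_a$ from $\sK$ to $\sH[[z]]$ and $B_1:\bigoplus_{k\ge0}\sH\to\sK$, all depending on $t$, such that
\[
\mu_t(a_1,\dots,a_p)=B_1\br{x_{a_1},\dots,x_{a_p}}^{\Theta,\bt}\qquad\text{for both $p=2$ and $p=3$}.
\]
Moreover $x_a(0)\equiv\tch(a)$ modulo $\fm$, and $d\bt(c)=x_{j(c)}$ for $c\in\sK'$. For rational data, the components of $\bt$ and $x_a$ over $\cx\subset\cy$ are rational.
\end{lm}

\begin{proof}
We apply Theorem~\ref{thm:RR} to $\evo$ on $M=M_{p,n,\beta}$. This requires a description of $IM$.

\smallskip
\emph{Points of $IM$.} Let $\varphi$ be an automorphism of an object of $M$. One component survives when we forget the map and the auxiliary markings and stabilize. The automorphism preserves it and fixes three of its points, so it is the identity there. The \emph{head} is the largest connected subcurve containing this component on which $\varphi$ is the identity of the twisted curve. The remaining connected subcurves are the \emph{arms}.

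At a node joining the head to an arm, $\varphi$ acts nontrivially on $L_+L_-$. Suppose it did not. Then it would act trivially on the tangent line of the adjacent coarse component, and, having finite order, on that whole component. An automorphism of a twisted curve over its coarse curve is determined by its action on the smoothing lines of the nodes \cite[Theorem~7.1.1]{ACV}. So the head would extend across the node.

The head has special points in the directions of the output and the $p$ inputs, and some number $k$ of further special points. Each of them is a marking or carries an arm. A \emph{type} $\Gamma$ records these alternatives, the degrees, the distribution of the markings, and an ordering of the $k$ further points. Let $D_\Gamma$ be the corresponding fibre product of the moduli stacks of the head and the arms. Let $W_\Gamma\subset ID_\Gamma$ be the open and closed substack on which the automorphism
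\begin{itemize}
\item is the identity on the head curve and on its sections at the attaching points, and
\item acts nontrivially on the cotangent line of each arm at its attaching point.
\end{itemize}

The map $W_\Gamma\to IM$ is proper, and it is \'etale. Indeed, in a deformation of the pair consisting of the map and $\varphi$, the smoothing parameter of an attaching node is both invariant and multiplied by a root of unity different from $1$, so it vanishes. The automorphism of the head remains the identity because it has finite order. By Lemma~\ref{lm:basic}(1), the map $\coprod W_\Gamma\to IM$ has degree $k!/\prod r$ in the orbifold setting, the product being over the attaching nodes. It has degree $k!$ in the stringy setting.

Inertia commutes with fibre products. So $W_\Gamma$ is a fibre product, over copies of $IZ$ and $IZ'$, of a head factor and arm factors. In the orbifold setting, an automorphism of $f$ over the identity of the curve is a lift of $f$ to $\cy$. The head factor is therefore a union of copies of the stacks $N_{p,k,\beta'}$, indexed by the automorphisms of the sections at those special points which are markings. In the stringy setting, the contraction to $E$ forces the automorphism of $f$ to be trivial on the head. The head factor is then $N_{p,k,\beta'}$ itself.

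\smallskip
\emph{Virtual classes.} On $D_\Gamma$, the normalization sequence gives
\begin{equation}\label{eq:Tsplit}
T^\vir=T^\vir_{\mathrm{head}}+\sum_{\mathrm{arms}}\bigl(T^\vir_{\mathrm{arm}}-TZ+(L_+L_-)^{-1}\bigr),
\end{equation}
with $Z'$ in place of $Z$ at the $k$ further points. The lines $L_+L_-$ are moving on $W_\Gamma$, so the obstruction theories of $M$ and $D_\Gamma$ have the same fixed part there. The obstruction theory of $D_\Gamma$ is compatible, over the diagonals of $Z$ and $Z'$, with that of the product of its factors \cite[\S5.3]{AGV}. Taking fixed parts gives the same compatibility over the diagonals of $IZ$ and $IZ'$. By \cite[Proposition~5.10]{BF}, the class $[IM]^\vir$ pulls back to the Gysin product of the virtual classes of the factors of $W_\Gamma$.

On the head, $T_\fM$ is fixed and the $\zeta$-part of $R\pi_*f^*T\cx$ is $R\pi_*f^*F_\zeta$. Since $F_1=T\cy$, the fixed obstruction theory is that of $N$. The weights $r$ in $[N]^w$ at the attaching points account for the factor $\prod r$ in the degree. Thus the head contributes $\widetilde Q^{\beta'}\Theta/k!$, provided that in the orbifold setting we divide by $r_i$ at each marking on the head.

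\smallskip
\emph{Contributions of the special points.} Consider a marking on the head carrying $a$, in the orbifold setting. An automorphism of its section acts on $L_i$ by an $r$th root of unity $\zeta$. It changes the evaluation in $IZ$ by a map $\gamma_\zeta:((x,m),h)\mapsto((x,m),hm^e)$, where $e$ is determined by $\zeta$ and $\gamma_1$ is the identity. The marking therefore contributes $a^\flat(\psi_i)$, where
\[
a^\flat(z)=\frac1r\sum_{\zeta^r=1}\gamma_\zeta^*\tch(a)\sum_{l=0}^{r-1}\zeta^le^{lz/r}.
\]
Note that $a^\flat(0)=\tch(a)$. In the stringy setting the contribution is $a^\flat=\ch(a)$.

Let $I^\circ M_{q,n,\beta}\subset IM_{q,n,\beta}$ be the locus where the eigenvalue $\zeta$ on $L_0$ is not $1$. By \eqref{eq:Tsplit}, the arms containing an input $a$ contribute the series
\[
\mathcal E_1(a)=\ttd(TZ)^{-1}\sum_{n,\beta}\frac{Q^\beta}{n!}(I\evo)_*\biggl(\frac{\tch(V)\,\ttd(T^\vir)}{1-\zeta e^{(z+\psi_0)/r_0}}\cap[I^\circ M_{1,n,\beta}]^\vir\biggr).
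\]
Here $V$ is the product of the insertions $a,t,\dots,t$ and the $\rho_i$ with $i\ge1$. This is a power series in $z$ because $\zeta\ne1$. The arms at the $k$ further points contribute the analogous series $\mathcal E_0$, formed from $M_{0,n,\beta}$ and $Z'$. In the stringy setting we restrict $\mathcal E_0$ to $\cx\subset IZ'$. Put
\[
x_a=a^\flat+\mathcal E_1(a),\qquad\bt=t^\flat+\mathcal E_0.
\]
Summing over the distributions of the auxiliary markings produces $\br{x_{a_1},\dots,x_{a_p}}^{\Theta,\bt}$. The marking or arm in the direction of the output acts on this sequence by a linear map that involves neither $p$ nor the $a_i$. Following it by the inverse of $v\mapsto\tch(v)\ttd(TZ)$ gives $B_1$.

By stability, $\mathcal E_0$ and $\mathcal E_1$ vanish modulo $\fm$. Differentiating $\mathcal E_0$ in $t$ singles out one auxiliary marking and gives $\mathcal E_1j$; in the stringy setting, use the fibre product described after \eqref{eq:aux}. Hence $d\bt(c)=x_{j(c)}$.

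Finally, for rational data these series are defined over a cyclotomic field. A Galois automorphism $\zeta\mapsto\zeta^e$ acts on $\tch$ and $\ttd$ as pullback by the automorphism $\varphi\mapsto\varphi^e$ of the inertia stack. That automorphism preserves virtual classes and the loci $I^\circ$, commutes with evaluation, and fixes $Z\subset IZ$ and $Z'\subset IZ'$. Over $Z\subset IZ$, the Galois action also permutes the terms of $a^\flat$. The restrictions to these identity components, which are the components over $\cx\subset\cy$, are therefore rational.
\end{proof}

\subsection{The Todd class and the boundary}

The part of positive degree in the logarithm of the class defining $\Theta$ is
\[
\theta=\sum_{k\ge1}\Bigl(\ell_{1,k}\ch_k(T_\fM)+\sum_\zeta\ell_{\zeta,k}\ch_k(R\pi_*f^*F_\zeta)\Bigr).
\]

\begin{lm}\label{lm:grr}
There are series $\alpha\in A^\bullet(\cy)[[z]]$, $\lambda\in A^\bullet(I\cy)[[z]]$, and $\nu,\eta\in A^\bullet(I\cy)[[z,w]]$ such that the operational class $\delta=\theta-\kappa(\alpha)-\sum_{i\ge0}\lambda(\psi_i)$ satisfies
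\[
\delta\cap[N]^w=\sum_D\gl_*\bigl(\nu(\psi_+,\psi_-)\cap[D]^w\bigr),\qquad
\gl^*\delta=\delta'+\delta''+\eta(\psi_+,\psi_-).
\]
All terms of $\alpha$ have weight at least two, and $\lambda,\eta$ have no terms of total degree zero. Moreover,
\[
\alpha(0)=\tau_0,\qquad
\alpha_+(0)+\lambda(0)=-\sum_\zeta\sum_{k\ge1}\ell_{\zeta,k}\ch_k(\cs(F_\zeta)).
\]
\end{lm}

\begin{proof}
Let $B_d(x)$ be the Bernoulli polynomials. For a bundle $F$ on $\cy$, Tseng's Grothendieck--Riemann--Roch calculation \cite[\S7]{Ts} states that, after capping with $[N]^w$,
\begin{equation}\label{eq:tseng}
\ch(R\pi_*f^*F)=\kappa\Bigl(\frac{z\ch(F)}{e^z-1}\Bigr)-\sum_i\sum_{d\ge1}\sum_l\frac{B_d(l/r_i)}{d!}\ev_i^*\ch(F^{(l)})\,\psi_i^{d-1}+\partial_F.
\end{equation}
Here $\partial_F=\sum_D\gl_*(\nu_F(\psi_+,\psi_-)\cap[D]^w)$ for a single series $\nu_F\in A^\bullet(I\cy)[[z,w]]$.

Next, $T_\fM=-R\pi_*\omega_{\log}^{-1}-(\pi_*\co_{\mathrm{nodes}})^\vee$; see \cite[\S3]{TT}. For $p=3$ a trivial summand is removed, which does not affect $\theta$. The Chern character of the second term is a boundary term of the same shape as $\partial_F$. The first term comes from the coarse curve. By Mumford's calculation \cite{Mu}, its $k$th Chern character is a universal linear combination of $\kappa(z^{k+1})$, $\sum_i\psi_i^k$, and such boundary terms.

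Summing the parts of degree $k\ge1$ with the coefficients $\ell_{\zeta,k}$ defines $\alpha$, $\lambda$, and $\nu$. The class $T_\fM$ contributes nothing to $\alpha(0)$, $\alpha_+(0)$, or $\lambda(0)$. The stated values then follow from $z/(e^z-1)=1-z/2+\cdots$ and $B_1(x)=x-\frac12$.

On $D$, the class $R\pi_*f^*F$ is the sum of its two counterparts minus $F^{(0)}$, and $T_\fM$ is the sum of its two counterparts plus $(L_+L_-)^{-1}$. Together with \eqref{eq:kappa}, this gives the formula for $\gl^*\delta$.
\end{proof}

\begin{lm}\label{lm:flow}
There are $\bt\in\fm\sH'[[z]]$ and $R$-linear maps $A:\sK\to\sH$ and $B:\sH\to\sK$, depending on $t$, with the following properties. For the brackets formed from $e^{\kappa(\alpha)}\cap[N]^w$ and $\bt$,
\begin{gather}
\mu_t(a_1,\dots,a_p)=B\br{Aa_1,\dots,Aa_p}_0\qquad(p=2,3),\label{eq:factor}\\
\br{d\bt(c),1}_0=\br{Aj(c),1}_0\qquad(c\in\sK'),\label{eq:dt}\\
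Aa\equiv e^{-\alpha_+(0)}\,\tch(a)\,\ttd(\cs)^{-1}\pmod\fm.\label{eq:A}
\end{gather}
Also $A1\in\sH'$.
\end{lm}

\begin{proof}
Put $\Omega^s=e^{\kappa(\alpha)+s\delta}\cap[N]^w$, which is polynomial in $s$ on each $N$. The degree-zero part of \eqref{eq:tseng} reads
\[
\rk R\pi_*f^*F=\rk F+\int_\beta c_1(F)-\sum_i\ev_i^*\rk\cs(F).
\]
Hence $\Theta=e^{\sum\ell_{\zeta,0}\rk F_\zeta}\prod_{i\ge0}g(\psi_i)\cap\Omega^1$, where
\[
g=\exp\Bigl(\lambda-\sum_\zeta\ell_{\zeta,0}\rk\cs(F_\zeta)\Bigr),\qquad g(0)=e^{-\alpha_+(0)}\,\ttd(\cs)^{-1}.
\]
Multiply the series $\bt$ and $x_a$ of Lemma~\ref{lm:head} by $g$, and call the results $\bt^1$ and $x_a^1$. Absorb the constant and the factor at the output into $B_1$. Then $\mu_t(a_1,\dots,a_p)=B_1\br{x^1_{a_1},\dots,x^1_{a_p}}^{\Omega^1,\bt^1}$.

Write $\nu e^{s\eta}=\sum_k\nu_k(s,z)w^k$. For a finitely supported sequence $v$ put $V_sv=\sum_k\nu_k(s,z)v_k$. By Lemma~\ref{lm:grr} and \eqref{eq:kappa},
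\[
\partial_s\Omega^s=\sum_D\gl_*\bigl((\nu e^{s\eta})(\psi_+,\psi_-)\cap\Delta^!(\Omega^s\times\Omega^s)\bigr).
\]
Sort the terms according to whether the far part has no input, one input, or all inputs. For $p=2,3$ this gives
\begin{multline}\label{eq:pde}
\partial_s\br{x_1,\dots,x_p}=\br{x_1,\dots,x_p;V_s\br{\,}}\\
+\sum_i\br{x_1,\dots,V_s\br{x_i},\dots,x_p}+\br{V_s\br{x_1,\dots,x_p}},
\end{multline}
where $\br{\,}$ is the bracket without entries.

Starting from the values at $s=1$, solve
\begin{equation}\label{eq:ode}
\frac{d\bt^s}{ds}=-V_s\br{\,}^{\Omega^s,\bt^s},\qquad
\frac{dx_a^s}{ds}=-V_s\br{x_a^s}^{\Omega^s,\bt^s}.
\end{equation}
For a background in $\fm\sH'[[z]]$, stability shows that $\br{\,}$ and the operator $x\mapsto\br x$ both vanish modulo $\fm$. So each Picard iteration gains a power of $\fm$, and the iteration stops. The solutions are unique, and each coefficient of $z$ is polynomial in $s$. They satisfy $\bt^s\equiv0$ and $x_a^s\equiv x_a^1$ modulo $\fm$. By \eqref{eq:aux}, the second equation extends the linearization of the first. Hence $d\bt^s(c)=x^s_{j(c)}$.

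Along these solutions, the chain rule cancels all terms of \eqref{eq:pde} but the last. Thus $v^s=\br{x^s_{a_1},\dots,x^s_{a_p}}^{\Omega^s,\bt^s}$ satisfies
\[
\frac{dv^s}{ds}=\br{V_sv^s}^{\Omega^s,\bt^s}.
\]
This linear equation is independent of $p$ and the $a_i$, and its right side vanishes modulo $\fm$. So $v^1=B_2v^0$ for one linear map $B_2$.

Now take $\bt=\bt^0$, use the brackets at $s=0$, and put
\[
Aa=x_a^0(0)+\br{(x_a^0)_+}_0.
\]
By \eqref{eq:trr1}, an input $x_a^0$ may be replaced by $Aa$. This proves \eqref{eq:dt}. By \eqref{eq:trr2}, the sequence $v^0$ is recovered from its entry $v^0_0$ by the map $B_3:h\mapsto(h,\br h_0,\br h_1,\dots)$. So \eqref{eq:factor} holds with $B=B_1B_2B_3$. Equation \eqref{eq:A} follows from the value of $g(0)$. Finally, $x_1^0=d\bt^0(1)$ lies in $\sH'[[z]]$, so $A1\in\sH'$ by \eqref{eq:aux}.
\end{proof}

\subsection{The $\kappa$-classes and the descendants}

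\begin{lm}\label{lm:kappa}
Let $\bt\in\fm\sH'[[z]]$. With brackets formed from $e^{\kappa(\alpha)}\cap[N]^w$ and $\bt$, put
\[
a\circ b=\br{a,b}_0,\qquad\tau=\tau_0+\br{\,;1}_0.
\]
There is an $R$-linear map $C:\sH\to\sH$ such that $a\circ b=C(a*_\tau b)$ for all $a,b\in\sH$.
\end{lm}

\begin{proof}
\emph{Removing $\kappa(\alpha)$.} Form brackets from $e^{s\kappa(\alpha)}\cap[N]^w$. Their derivative in $s$ is a pushforward from the universal curve. By Lemma~\ref{lm:basic}(2), on that curve
\[
\pi^*\bt(\psi_i)=\bt(\psi_i)-r_i[\Sigma_i]\,\pi^*\bt_+(\psi_i).
\]
The $\Sigma_i$ are disjoint, each $r_i[\Sigma_i]$ has degree one over the base, and $\psi_{\mathrm{new}}$ vanishes on them. Put $y=\alpha e^{-s\alpha_+}-\alpha(0)\bt_+$. Using \eqref{eq:kappa} we find, for any admissible background,
\[
\partial_s\br{a,b}_0=\br{a,b;y}_0,\qquad
\partial_s\br{\,;1}_0=\br{\,;1,y}_0-\alpha(0).
\]
The last term removes the contribution of the insertions $1$ and $\alpha e^{-s\alpha_+}$ on the three-pointed stack of degree zero, which is not a universal curve. On that stack $\kappa(\alpha)=\alpha_+(0)$, so the contribution is $\alpha(0)$.

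Solve the linear equation
\[
\frac{d\bt^s}{ds}=-\alpha e^{-s\alpha_+}+\alpha(0)\bt^s_+,\qquad\bt^1=\bt.
\]
Since $\alpha(0)$ and $\alpha_+(0)$ are nilpotent, each coefficient of $z$ in the solution is polynomial in $s$. The solution is admissible, because $\alpha$ has weight at least two and $\bt\mapsto\alpha(0)\bt_+$ raises weights. Along it $\br{a,b}_0$ is constant, and $\br{\,;1}_0$ has derivative $-\tau_0$. Therefore
\[
a\circ b=\br{a,b}_0^{[N]^w,\bt^0},\qquad\tau=\br{\,;1}_0^{[N]^w,\bt^0}.
\]

\smallskip
\emph{Removing descendants.} From now on $\Omega=[N]^w$. Put $x=\bt^0_+$. We seek a path $u^s\in\sH'[s]$ such that $u^s+szx$ is admissible and
\begin{equation}\label{eq:dw}
\frac{du^s}{ds}=-\br{\,;x}_0^{\,u^s+szx},\qquad u^1=\bt^0(0).
\end{equation}
Filter $\sH$ by powers of $\fm$, and refine each step by codimension. This filtration is finite.

For any admissible background, $v\mapsto\br{v;x}_0$ moves the filtration strictly forward. Indeed, modulo $\fm$ only $\beta=0$ occurs, and $x$ is untwisted of weight at least one. With $n$ background insertions, the virtual dimension exceeds the dimension of the sector of $v$ by $n$. The codimension thus rises by at least $1+2n-n$. The same count shows that $\br{\,;x}_0$ lies in $A^{\ge3}(\cy)$ modulo $\fm$. Hence Picard iteration for \eqref{eq:dw} preserves admissibility and stops after finitely many steps.

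The background $u^s+szx$ has derivative $zx-\br{\,;x}_0$. By \eqref{eq:trr3}, the class $\br{\,;1}_0$ is constant along this path, so $u^0=\tau$ by \eqref{eq:string}. Again by \eqref{eq:trr3}, the class $v^s=\br{a,b}_0$ satisfies $dv^s/ds=\br{v^s;x}_0$. This linear equation is independent of $a$ and $b$, and its iterative solution also stops. Its solution operator $C$ takes $v^0=a*_\tau b$ to $v^1=a\circ b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $\bt$, $A$, $B$ from Lemma~\ref{lm:flow}, and then $\circ$, $\tau=\tau(t)$, $C$ from Lemma~\ref{lm:kappa}. By stability $\tau\equiv\tau_0$ modulo $\fm$. By \eqref{eq:string}, $Cv=v\circ1$. Define
\[
\Phi_t=CA.
\]

For $u\in A^\bullet(\cy)$ we have $v\circ u\equiv e^{\alpha_+(0)}uv$ modulo $\fm$. Together with \eqref{eq:A}, this proves part~(2). It also shows that $A$, $C$, $\Phi_t$, and $v\mapsto v\circ A1$ are bijective. Since $a\mapsto\mu_t(a,1)=B(Aa\circ A1)$ is bijective, so is $B$.

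We now compare two inputs with three. By Lemma~\ref{lm:unit}, \eqref{eq:factor}, and \eqref{eq:wdvv},
\[
B\bigl((Aa\circ Ab)\circ A1\bigr)=\mu_t(a,b,1)=\mu_t(a,b)=B(Aa\circ Ab).
\]
Every element of $\sH$ is of the form $Aa\circ Ab$, because $A$ and $C$ are surjective. So $v\circ A1=v$ for all $v$. It follows that $\mu_t(a,1)=BAa$, and the definition of $\bullet_t$ becomes
\begin{equation}\label{eq:Ahom}
A(a\bullet_tb)=Aa\circ Ab.
\end{equation}

Equation \eqref{eq:wdvv} with $u=1$ says that $C(v\circ v')=Cv\circ v'=v\circ Cv'$. Cancelling one $C$ gives $C(v*_\tau v')=Cv*_\tau v'=v*_\tau Cv'$. Hence
\[
C(v\circ v')=C^2(v*_\tau v')=Cv*_\tau Cv'.
\]
With \eqref{eq:Ahom}, this shows that $\Phi_t$ is multiplicative. Also $\Phi_t(1)=A1\circ1=1\circ A1=1$, by \eqref{eq:aux}. This proves part~(1).

Differentiating $\tau=\tau_0+\br{\,;1}_0$ and using \eqref{eq:aux} and \eqref{eq:dt}, we get
\[
d\tau(c)=\br{d\bt(c),1}_0=Aj(c)\circ1=\Phi_tj(c).
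\]
By naturality in $R$, it follows that $\tau(t+c)\equiv\tau(t)+\Phi_tj(c)$ modulo $\fm^{k+1}$ whenever $c\in\fm^k\sK'$ and $k\ge1$. In the orbifold setting $\Phi_tj$ is bijective, so induction on $k$ shows that $\tau$ is bijective. This proves part~(3).

In the stringy setting, $A$ and $C=\br{\,\cdot\,;1}_0$ are built from the Chern character, multiplication by invariant classes, and correspondences given by the stacks $M_{1,n,\beta}$. The group $G$ acts on those stacks by changing the framing, and their input and output maps land in the same $X^m$. This proves part~(4).

Lemmas~\ref{lm:grr}, \ref{lm:flow}, and~\ref{lm:kappa} treat each component of $\cy$ separately. On $\cx\subset\cy$ they involve only the rational constants $\ell_{1,k}$. So part~(5) follows from the last statement of Lemma~\ref{lm:head}.\qed

\section{Quantum topological K-theory and quantum cohomology}

We keep the same projective targets, but replace $K$ by topological K-theory and $A^\bullet$ by cohomology. The parameters $t$ and $\tau$ are even. Each term of $\mu_t$ is defined by a kernel, the pushforward of $\co^w$ to $Z^p\times(Z')^n\times Z$. The images of these kernels in topological K-theory define $\mu_t$, and hence $\bullet_t$, there.

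\begin{thm}\label{thm:top}
Theorem~\ref{thm:main} holds for topological K-theory and cohomology.
\end{thm}

\begin{proof}
The map $\tch$ is again an isomorphism \cite{AR}. Apply Theorem~\ref{thm:RR} to each kernel. Then apply the K\"unneth formula and Kawasaki's index theorem \cite{Ka} to the projection onto the last factor. This gives the formula on $IM$ from which Lemma~\ref{lm:head} starts, now with topological insertions. Lemma~\ref{lm:unit} is an identity of kernels. Every other geometric identity above is an identity of algebraic cycles on the moduli stacks, capped with classes pulled back by evaluation. These identities remain true in homology. A class in $H^d$ is given codimension $d/2$. The background and the class $A1$ are even, and we never interchange two odd insertions, so the arguments are unchanged.
\end{proof}

\begin{prop}
In the topological setting both quantum stringy products are associative.
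\end{prop}

\begin{proof}
By Theorem~\ref{thm:top} it suffices to treat $*_\tau$. Fix $m_1,m_2,m_3\in G$. Gluing standard covers according to $(m_1m_2)m_3$ and $m_1(m_2m_3)$ gives two nodal pointed $G$-covers with four markings. They lie on one connected component $\xi$ of the smooth proper curve of such covers \cite[\S2]{JKK2}. One joins them by moving four real branch points while keeping the chosen sheet over the half-plane.

Consider the stack of stable maps with four framed markings and $n$ auxiliary markings whose stabilized cover lies on $\xi$. The Gysin pullbacks of its virtual class to any two $\nc$-points of $\xi$ push forward to the same homology class. At a nodal point, the local parameter of $\xi$ is the smoothing parameter of the cover. It pulls back to the product of the smoothing parameters of the nodes contracted to that node. As in Lemma~\ref{lm:basic}, the fibre class is therefore the sum, each with multiplicity one, of the Gysin products over $Z$ of two stacks $M_{2,n',\beta'}$ and $M_{2,n'',\beta''}$. Insert $a,b,c,\tau,\dots,\tau$ and sum over $n$ and $\beta$. The two nodal points give $(a*_\tau b)*_\tau c$ and $a*_\tau(b*_\tau c)$.
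\end{proof}

The topological algebras are free of finite rank over $R$. Their canonical trace elements, in the sense of \cite[\S3]{JKK}, depend only on the product, the grading, and the $G$-action. The quantum Chern character therefore preserves them, as the stringy Chern character does in degree zero.

\end{document}
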